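\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[hidelinks]{hyperref}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}

\title{Smooth cobordisms between thin and thick torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 2$, we determine the smooth cobordism distance between an arbitrary torus knot and all sufficiently long $k$-stranded torus knots, up to a linear error. The answer is the lower bound given by the Upsilon invariant at $2/k$. We also determine the distance between any two torus knots of braid indices $k$ and $k+1$, up to an error that depends only on $k$.
\end{abstract}

\maketitle

\section{Introduction}

The smooth $4$-genus of torus knots was found by Kronheimer and Mrowka~\cite{KM}. The relative problem, which asks for the smallest genus of a cobordism between two torus knots, is still open. For knots $K$ and $J$, let $d_\chi(K,J)$ be the minimum of $-\chi(F)$ over all smooth, connected, oriented cobordisms $F\subset S^3\times[0,1]$ between them. This is twice the smooth $4$-genus of $K\#-J$.

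Baader, Lewark, Misev and Tru\"ol~\cite{BLMT} studied the locally flat version of this distance between a thick torus knot $T(m,m+1)$ and a thin one $T(k,N)$. For $k\in\{2,3,4,6\}$ and $N$ at least a certain multiple of $m^2$, they express it as a difference of signatures, up to an affine error in $m$. They expect a result of this shape for all $k$. We prove such a result in the smooth category, for all $k$ and with an arbitrary torus knot in place of $T(m,m+1)$. Put
$$c_k=\frac{3}{2k}\ \text{ if $k$ is divisible by $2$ or $3$,}\qquad c_k=\frac{3}{2k-2}\ \text{ otherwise.}$$

\begin{theorem}\label{thinthick}
Let $k\geq 2$, and let $p,q,N$ be positive integers with $\gcd(p,q)=\gcd(k,N)=1$ and $N\geq c_k(p+k)(q+2k)$. Then
$$\Bigl|\,d_\chi(T(p,q),T(k,N))-(k-1)\Bigl(N-\frac{pq}{k}\Bigr)\Bigr|\leq 5(p+q+k).$$
\end{theorem}

Fix $k$, and write $\approx$ for equality up to an error bounded by an affine function of $m$. Since $d_\chi(T(k,N),T(k,N'))\leq(k-1)|N-N'|$, Theorem~\ref{thinthick} gives
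\begin{equation}\label{eq:thick}
d_\chi(T(m,m+1),T(k,N))\approx(k-1)\Bigl(N-\frac{m^2}{k}\Bigr)\qquad\text{for all } N\geq c_km^2.
\end{equation}
The locally flat distances in~\cite{BLMT} have the same form, with the factor $k-1$ replaced by $k/2$ for $k\in\{2,4,6\}$ and by $4/3$ for $k=3$.

The case $k=2$ of~\eqref{eq:thick} is due to Baader and Feller~\cite{BF}, who derive it from plane curves of Hirano~\cite{H}. For $k\geq3$, the lower bound follows from the Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o~\cite{OSS}, as computed for torus knots by Feller and Krcatovich~\cite{FK}. The upper bound provided by Baader's scissor equivalence~\cite{B} exceeds it by the quadratic term $m^2/k$. Theorem~\ref{thinthick} removes this gap.

Scissor equivalence also shows that for $N\leq m^2/k$ the distance is $\approx m^2-(k-1)N$, which is twice the difference of the genera. What remains open for $k\geq3$ is therefore the range $m^2/k<N<c_km^2$. Formula~\eqref{eq:thick} cannot hold in all of this range, because the difference of the genera gives a larger bound when $N<\frac{2k-1}{2k(k-1)}m^2$.

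When the two braid indices are adjacent, we need no restriction on the parameters, and the error is bounded.

\begin{theorem}\label{adjacent}
Let $k\geq2$, and let $M,N$ be positive integers with $\gcd(k+1,M)=\gcd(k,N)=1$. Put $e=(k-1)(N-1)-k(M-1)$ and $\nu=\lfloor M/(k+1)\rfloor$. Then
$$0\leq d_\chi(T(k+1,M),T(k,N))-\max\{-e,\,e+2\nu\}\leq 2k^4.$$
\end{theorem}

In other words, up to an error depending only on $k$, this distance equals
$$\frac{M}{k+1}+(k-1)\,\Bigl|\,N-\frac{k^2+k-1}{k^2-1}\,M\,\Bigr|.$$
Feller~\cite{F} found the exact distance for the pairs of braid indices $(2,3)$ and $(2,4)$, and Baader, Feller, Lewark and Zentner~\cite{BFLZ} did so for $(2,6)$. Feller and Park~\cite{FP} studied pairs of torus knots related by a cobordism of genus one. To our knowledge, Theorem~\ref{adjacent} is the first determination of the distance up to a bounded error for two distinct braid indices that are both at least three.

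\begin{remark}
It is observed in~\cite{BLMT} that a thick torus knot cannot be a cross-section of a genus-minimizing smooth cobordism from the trivial knot to $T(2,N)$. Formula~\eqref{eq:thick} measures this failure for every $k$. Let $N\geq c_km^2$, and consider the connected smooth cobordisms from the trivial knot to $T(k,N)$ that have $T(m,m+1)$ as a cross-section. Adding $2g(T(m,m+1))\approx m^2$ to~\eqref{eq:thick}, we find that their minimal genus is
$$\approx g(T(k,N))+\frac{m^2}{2k}.$$
So the price of passing through the thick knot is independent of $N$ and inversely proportional to $k$.
\end{remark}

The proof of Theorem~\ref{thinthick} uses two ideas from earlier work. As in~\cite{BF}, we start from an algebraic curve with many singularities of type $A_n$, which we later merge. As in~\cite{BLMT}, we use cables. The new ingredient is a curve made of a union of lines and a second component, defined by a Chebyshev polynomial, that has high contact with each line. (Chebyshev polynomials are a classical source of singularities, see~\cite{Ch}.) We take parallel copies of the two parts, with multiplicities adding up to $k$. The lines give annuli, so their copies cost nothing. Theorem~\ref{adjacent} comes from a recursion in the braid group on $k+1$ strands.

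\section{Cabling a Chebyshev curve}

We begin with the tools used in both proofs. Let $\sigma_i$ be the standard generators of the braid group $B_k$. We write $\delta_k=\sigma_1\cdots\sigma_{k-1}$, we write $\Delta_k$ for the positive half twist, and $D_k=\Delta_k^2=\delta_k^k$ for the full twist. The torus link $T(p,q)=T(q,p)$ is the closure of $\delta_p^q$. For $i\leq k$, we let $B_i\subset B_k$ act on the first $i$ strands.

Let $w$ denote the exponent sum. We write $\alpha\leq\beta$ if $\alpha^{-1}\beta$ is a possibly empty product of conjugates of $\sigma_1$. This relation is transitive and invariant under multiplication on either side, so inequalities may be multiplied.

For links $L$ and $L'$, we write $L\sim_cL'$ if there is a smooth oriented cobordism between them of Euler characteristic $-c$, every component of which meets both ends. This relation is symmetric, and the numbers $c$ add under composition. For knots, $K\sim_cJ$ implies $d_\chi(K,J)\leq c$. We use three sources of such cobordisms.

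\medskip
\noindent(a) If $\alpha\leq\beta$ in $B_k$, then $\widehat\alpha\sim_{w(\beta)-w(\alpha)}\widehat\beta$. Indeed, one saddle move removes one conjugate of a generator.

\medskip
\noindent(b) If $\alpha\in B_k$ and $\beta\in B_i$ with $i\leq k$, then $\widehat{\alpha\beta}\sim_i\widehat\alpha\sqcup\widehat\beta$. Here $\sqcup$ is the split union and $\widehat\beta$ is the closure on $i$ strands. The $i$ saddle moves join the strands entering $\beta$ to those leaving it.

\medskip
\noindent(c) Let $H(a,b)$ be the link obtained from the positive Hopf link by replacing its two components with $a$ and $b$ zero-framed parallel copies. Let $Z\subset\PP^1\times\PP^1$ be a reduced complex curve, and let $S\subset Z$ be a non-empty finite set containing its singular points. Choose generic lines $\{x=x_0\}$ and $\{y=y_0\}$, and suppose that they meet $Z$ in $a$ and $b$ points, respectively. The complement of these lines is a copy of $\C^2$, in which the boundary of a large bidisc meets $Z$ in $H(a,b)$. From this bidisc, remove a small ball around each point of $S$, together with thin tubes that join these balls into a single ball and avoid $Z$. What remains is $S^3\times[0,1]$. The part $Z^\circ$ of $Z$ that it contains is a cobordism between $H(a,b)$ and the split union of the links of $Z$ at the points of $S$.

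\medskip
Next we recall the lower bound. For $t\in[0,1]$, the invariant $\Upsilon_K(t)$ is a concordance homomorphism with $|\Upsilon_K(t)|\leq t\,g_4(K)$, see~\cite[Theorem~1.11]{OSS}. Hence
$$d_\chi(K,J)\geq k\,|\Upsilon_K(2/k)-\Upsilon_J(2/k)|.$$
By~\cite[Proposition~6.3]{OSS}, for $0\leq i<m$ and $t\in[2i/m,(2i+2)/m]$,
$$\Upsilon_{T(m,m+1)}(t)=-i(i+1)-\tfrac12m(m-1-2i)\,t.$$
Write $m=ik+r$ with $0\leq r<k$, and set $t=2/k$. The formula becomes
$$-k\,\Upsilon_{T(m,m+1)}(2/k)=m(m-1)-\varphi(m),\qquad \varphi(m)=\frac{m^2}{k}-m+\frac{r(k-r)}{k}.$$
Note that $\varphi(m)=0$ for $m\leq k$, and that $\varphi(k+1)=2$.

For coprime $p<q$, we have $\Upsilon_{T(p,q)}=\Upsilon_{T(p,q-p)}+\Upsilon_{T(p,p+1)}$ by~\cite[Proposition~2.2]{FK}. Thus $\Upsilon_{T(p,q)}=\sum_i\Upsilon_{T(m_i,m_i+1)}$, where the $m_i$ are the side lengths of the squares into which the Euclidean algorithm cuts a $p\times q$ rectangle. These numbers satisfy $\sum m_i^2=pq$ and $\sum m_i=p+q-1$. For the knot $T(k,N)$, all side lengths are at most $k$. Altogether,
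\begin{equation}\label{eq:lower}
d_\chi(T(p,q),T(k,N))\geq(k-1)(N-1)-(p-1)(q-1)+\sum_i\varphi(m_i).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thinthick}]
Since $\sum\varphi(m_i)\geq pq/k-(p+q-1)$, inequality~\eqref{eq:lower} gives
$$d_\chi(T(p,q),T(k,N))\geq(k-1)\Bigl(N-\frac{pq}{k}\Bigr)-(k-1).$$
It remains to construct a cobordism. Let $j=k/3$ if $3$ divides $k$, and $j=\lfloor k/2\rfloor$ otherwise. Then $c_k=\frac1{2j}$ in the first case and $c_k=\frac3{4j}$ in the second. In both cases $2j\leq k$. Put
$$s=\Bigl\lceil\frac pk\Bigr\rceil,\qquad n=\Bigl\lceil\frac q{2j}\Bigr\rceil,\qquad a=sk,\qquad b=nj,$$
so that $p\leq a<p+k$ and $q\leq 2b<q+k$. We will pass from $T(p,q)$ to $H(a,b)$, from there to a split union of closed braids, and finally to $T(k,N)$.

\medskip
\noindent\emph{Step 1: from $T(p,q)$ to $H(a,b)$.}
Applying (a) once in $B_q$ and once in $B_a$, we get from $T(p,q)$ through $T(a,q)$ to $T(a,2b)$. This yields
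\begin{equation}\label{eq:c1}
T(p,q)\sim_{(a-1)(2b-1)-(p-1)(q-1)}T(a,2b).
\end{equation}
By (b), we have $T(a,2b)\sim_aT(a,b)\sqcup T(a,b)$. Now apply (c) to the curve $y^a=x^b$, with $S=\{(0,0),(\infty,\infty)\}$. The link at both points is $T(a,b)$. The complement of $S$ in the curve is a union of cylinders, and the two generic lines remove $a+b$ points from them. Hence $T(a,b)\sqcup T(a,b)\sim_{a+b}H(a,b)$, and so
\begin{equation}\label{eq:c2}
T(a,2b)\sim_{2a+b}H(a,b).
\end{equation}

\medskip
\noindent\emph{Step 2: the curve.}
Let $T_n$ be the Chebyshev polynomial, defined by $T_n(\cos\theta)=\cos n\theta$. It takes the values $\pm1$ exactly at the $n+1$ points $\xi_i=\cos(i\pi/n)$, $0\leq i\leq n$. The points $\xi_1,\dots,\xi_{n-1}$ are simple critical points, while $\xi_0$ and $\xi_n$ are not critical. The only other critical point is the pole of order $n$ at $\infty$.

The rational function $R(y)=(y^s+1)/(y^s-1)$ has simple poles at the $s$-th roots of unity. It takes the value $-1$ only at $0$ and the value $1$ only at $\infty$, both times with multiplicity $s$, and it has no other critical points. In $\PP^1\times\PP^1$, consider the curves
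$$C=\{R(y)=T_n(x)\}\qquad\text{and}\qquad L=\{y^s=1\}.$$
The curve $L$ is a union of $s$ disjoint lines. Let $S$ consist of the following points.
\begin{itemize}
\item The $s$ points $(\infty,\zeta)$ with $\zeta^s=1$. These make up $C\cap L$. In the local coordinate $v=1/R(y)$ and a suitable local coordinate $u$ at $x=\infty$, the curves $L$ and $C$ are given by $v=0$ and $v=u^n$. So the link of $C\cup L$ at such a point is $T(2,2n)$, with one component on each curve.
\item The $n-1$ points of $C$ over $\xi_1,\dots,\xi_{n-1}$. There is exactly one over each $\xi_i$. Near it, $C$ is given by $v^s=u^2$ in suitable coordinates, so the link is $T(2,s)$.
\end{itemize}
Away from $S$, the curve $C\cup L$ is smooth, because $R$ and $T_n$ are not both critical there. Construction (c) therefore yields a cobordism $C^\circ\sqcup L^\circ$ whose outer boundary is $H(2s,n)$. The surface $L^\circ$ consists of $s$ annuli. Its outer boundary is formed by $s$ of the $2s$ parallel components, and the remaining $s+n$ components belong to $C^\circ$.

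To find the Euler characteristic of $C^\circ$, remove $S$ and the line $\{x=x_0\}$ from $C$. The coordinate $x$ presents the result as a branched cover of degree $s$ of a sphere with $n+1$ punctures. Each of $\xi_0$ and $\xi_n$ has a single preimage, and there are no other branch values. So this cover is connected, and its Euler characteristic is $s(1-n)-2(s-1)$. The line $\{y=y_0\}$ removes $n$ further points. Thus $C^\circ$ is connected, and
$$-\chi(C^\circ)=sn+s+n-2.$$

\medskip
\noindent\emph{Step 3: cabling.}
Let $F\subset S^3\times[0,1]$ be a connected oriented cobordism with a framed boundary. The relative Euler number of its normal bundle is the difference between the total linking numbers of the two boundary links with their push-offs. So the framing extends over $F$ exactly if these two numbers agree.

We give each annulus of $L^\circ$ the zero framing at both ends. The boundary of $C^\circ$ is framed as follows.
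\begin{itemize}
\item Each outer component gets the zero framing. The total linking number with the push-off is $2sn$.
\item Each link $T(2,s)$ gets the blackboard framing of the closed braid $\sigma_1^s$. It contributes the linking number $s$.
\item The unknotted component of $C^\circ$ in each link $T(2,2n)$ gets the framing $n+1$.
\end{itemize}
Since $(n-1)s+s(n+1)=2sn$, all these framings extend. Use them to replace $C^\circ$ by $j$ parallel copies and $L^\circ$ by $k-j$ parallel copies. The result is an embedded cobordism, every component of which meets both ends. Its outer boundary is $H(sj+s(k-j),nj)=H(a,b)$.

At the inner boundary, each link $T(2,s)$ becomes the closure of $X^s$. Here $X\in B_{2j}$ is the positive permutation braid, with $j^2$ crossings, that exchanges two groups of $j$ parallel strands. Each link $T(2,2n)$ becomes the closure of
$$A=D_k^{\,n}\,D_{k-j}^{\,-n}\,D'\in B_k,$$
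where $D'$ is the full twist on the last $j$ strands. Indeed, the closure of $D_k^n$ is the cable of $T(2,2n)$ with framing $n$ on both components, and the other two factors change these framings to $0$ and $n+1$.

Let $L_0$ be the split union of $s$ copies of $\widehat A$ and $n-1$ copies of $\widehat{X^s}$. As annuli do not contribute to the Euler characteristic and $b=nj$, we have shown that
\begin{equation}\label{eq:c3}
H(a,b)\sim_{sb+sj+b-2j}L_0.
\end{equation}

\medskip
\noindent\emph{Step 4: from $L_0$ to $T(k,N)$.}
Let $\beta=A^sX^{s(n-1)}\in B_k$. We merge the summands of $L_0$ by means of (b). This takes $k(s-1)+2j(n-1)$ saddle moves, so
\begin{equation}\label{eq:c4}
L_0\sim_{a-k+2b-2j}\widehat\beta.
\end{equation}

We claim that $\beta\leq\delta_k^N$. The three full twists occurring in $A$ commute, and $1\leq D'\leq D_k$. Moreover, $X\leq\Delta_i$ for all $i\geq2j$, since $X$ is a positive permutation braid.

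Suppose first that $k=3j$. Then $X\leq\Delta_{k-j}$, so $X^{s(n-1)}\leq D_{k-j}^{\,sn}$. It follows that $\beta\leq D_k^{\,s(n+1)}=\delta_k^{\,a(n+1)}$. The claim holds because
$$a(n+1)\leq\frac{a(q+4j)}{2j}\leq c_k(p+k)(q+2k)\leq N.$$

In the other case we use $A\leq D_k^{\,n+1}$ and $X\leq\Delta_k$. These give
$$\beta\leq\Delta_k^{\,s(3n+1)}\leq\delta_k^{\,N_0},\qquad\text{where } N_0=k\Bigl\lceil\frac{s(3n+1)}2\Bigr\rceil.$$
The claim holds because
$$N_0\leq\frac{a(3n+2)}{2}\leq\frac{3a}{4j}\Bigl(q+\frac{10j}{3}\Bigr)\leq c_k(p+k)(q+2k)\leq N.$$

The exponent sum of $\beta$ is
$$w(\beta)=sn(2kj-j^2-j)+sj(j-1)+s(n-1)j^2=2ab-sb-sj.$$
By (a), we conclude that
\begin{equation}\label{eq:c5}
\widehat\beta\sim_{(k-1)N-2ab+sb+sj}T(k,N).
\end{equation}

\medskip
\noindent\emph{Step 5: the total.}
Composing the cobordisms \eqref{eq:c1}--\eqref{eq:c5}, we obtain
\begin{multline*}
d_\chi(T(p,q),T(k,N))\leq(k-1)(N-1)-(p-1)(q-1)\\+2sb+2sj+2a+2b-4j.
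\end{multline*}
Here $2sb=2ab/k<pq/k+p+q+k$. Furthermore $2sj+2a\leq3a<3(p+k)$ and $2b<q+k$. Finally,
$$(k-1)(N-1)-(p-1)(q-1)+\frac{pq}{k}=(k-1)\Bigl(N-\frac{pq}k\Bigr)+p+q-k.$$
Hence the distance exceeds $(k-1)(N-pq/k)$ by less than $5p+3q+4k$.
\end{proof}

\section{Trading a strand for twists}

Write $P=D_k$ and $D=D_{k+1}$, both regarded as elements of $B_{k+1}$. For Theorem~\ref{adjacent}, we need to turn many copies of $D$ into copies of $P$ at the cost of only one saddle move per copy of $D$, since this is the rate that the lower bound~\eqref{eq:lower} allows. We do this by playing two roots of $D$ against each other.

\begin{proof}[Proof of Theorem~\ref{adjacent}]
Let $d=d_\chi(T(k+1,M),T(k,N))$. The $(k+1)\times M$ rectangle is cut into $\nu$ squares of side length $k+1$ and some squares of side length at most $k$. So~\eqref{eq:lower} gives $d\geq e+2\nu$. The inequality $d\geq-e$ holds because the smooth $4$-genus of a torus knot equals its genus~\cite{KM}. For later use, note that
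$$\max\{-e,\,e+2\nu\}=\nu+|e+\nu|.$$

For the upper bound, consider the braids $\rho=\sigma_1\cdots\sigma_k$ and $\lambda=\sigma_k\cdots\sigma_1$. They satisfy the standard identities
$$D=\rho^{k+1}=\lambda^{k+1}=P\lambda\rho=\lambda\rho P.$$
Therefore $\rho^k=P\lambda$ and $\lambda^k=\rho P$. We take $k$-th powers and use $k^2=1+(k+1)(k-1)$ to get
\begin{equation}\label{eq:roots}
\rho D^{k-1}=(P\lambda)^k\qquad\text{and}\qquad\lambda D^{k-1}=(\rho P)^k.
\end{equation}
For $r\geq0$, put $t_r=k-1+rk(k-1)$ and $u_r=k+1+r(k^2+k-1)$. We claim that
\begin{equation}\label{eq:recursion}
P^{u_r}\leq\rho D^{t_r}\qquad\text{and}\qquad P^{u_r}\leq\lambda D^{t_r}.
\end{equation}

The braid $\lambda'=\sigma_{k-1}\cdots\sigma_1$ satisfies $\lambda'\leq\lambda$ and $(\lambda')^k=P$. Hence
$$P^{k+1}=(P\lambda')^k\leq(P\lambda)^k=\rho D^{k-1}.$$
The same argument with $\delta_k\leq\rho$ gives $P^{k+1}\leq\lambda D^{k-1}$. This is the case $r=0$.

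Suppose now that~\eqref{eq:recursion} holds for some $r$. We have $t_{r+1}=(k-1)+t_r+(k-1)t_0$, and $D$ is central. So~\eqref{eq:roots} yields
$$\rho D^{t_{r+1}}=\bigl(P\lambda D^{t_r}\bigr)\bigl(P\lambda D^{t_0}\bigr)^{k-1}\geq P^{\,k+u_r+(k-1)u_0}=P^{u_{r+1}}.$$
In the same way,
$$\lambda D^{t_{r+1}}=\bigl(\rho D^{t_r}P\bigr)\bigl(\rho D^{t_0}P\bigr)^{k-1}\geq P^{u_{r+1}}.$$
This proves the claim.

We have $\rho D^{t_r}=\rho^{M_r}$, where $M_r=(k+1)t_r+1=k^2+rk(k^2-1)$. The exponent sums in~\eqref{eq:recursion} differ by
\begin{equation}\label{eq:sums}
kM_r-k(k-1)u_r=t_r+1.
\end{equation}
The closure of $P^{u_r}\in B_{k+1}$ is the split union of $T(k,ku_r)$ and a trivial knot, which one more saddle move absorbs. By (a), we obtain
$$T(k+1,M_r)\sim_{t_r+2}T(k,ku_r).$$

If $M\geq k^2$, choose $r$ such that $h=M-M_r$ satisfies $0\leq h<k(k^2-1)$. Two more applications of (a) give
$$d\leq kh+t_r+2+(k-1)\,|N-ku_r|.$$
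By~\eqref{eq:sums}, we have $(k-1)(N-ku_r)=e+kh+t_r$. Moreover, $\nu-t_r=\lfloor(h+1)/(k+1)\rfloor$ lies between $0$ and $h$. It follows that $|e+kh+t_r|\leq|e+\nu|+kh$, and so
$$d\leq\nu+|e+\nu|+2kh+2\leq\nu+|e+\nu|+2k^4.$$

If $M<k^2$, the cobordism through the trivial knot suffices. It gives
$$d\leq(k-1)(N-1)+k(M-1)=e+2k(M-1)\leq e+2\nu+2k^4.\qedhere$$
\end{proof}

\end{document}
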